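\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\Om}{\overline\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diag}{diag}
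\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Quaternionic and octonionic Green functions]{Optimal regularity of quaternionic and octonionic Green functions on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Green function of the homogeneous Monge--Amp\`ere equation
on a smooth strictly convex domain in \(\HH^n\) or in the octonionic plane
\(\OO^2\). We prove that, away from the pole, it is of class
\(C^{2,\alpha}\) up to the boundary for some \(\alpha>0\). Its level sets
are strictly convex, and its quaternionic or octonionic Hessian has
exactly one zero eigenvalue. This is a counterpart of Lempert's theorem
on the pluricomplex Green function. The proof replaces extremal discs by
a maximum principle for pairs of points on a common level set.

The conclusion is optimal. For every \(\alpha>0\) there are real analytic
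strictly convex domains in \(\HH^2\) and in \(\OO^2\) whose Green functions
fail to be \(C^{2,\alpha}\) at an interior point other than the pole.
Thus the smoothness that Lempert proved over \(\CC\) fails over \(\HH\)
and \(\OO\).
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Lempert proved that the pluricomplex Green function of a smooth strictly
convex domain in \(\CC^n\) is smooth away from its pole \cite{Lempert}.
His proof constructs a foliation by extremal holomorphic discs. On a
strictly pseudoconvex domain the Green function is \(C^{1,1}\)
\cite{Guan,Blocki}, but it need not be \(C^2\) up to the boundary
\cite{BD}.

Alesker introduced Monge--Amp\`ere operators on \(\HH^n\) and on
\(\OO^2\) \cite{AleskerLinear,AleskerOct}. When the density is positive,
the Dirichlet problem has smooth solutions \cite{Zhu,MaZhu,MWZ}. See also
\cite{PR} for G\aa rding operators with a transitive symmetry group.
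Less is known about the homogeneous equation. Harvey and Lawson
constructed continuous Green functions \cite{HLdual,HLsing}, and Wang
obtained interior \(C^{1,1}\) regularity for the Dirichlet problem on the
octonionic ball \cite{Wang}. The closest result to ours is due to Ma, Wu
and Zhu \cite{MWZ}. They proved that the Green function of a strictly
pseudoconvex domain in \(\OO^2\) is \(C^{1,1}\) up to the boundary away
from the pole, with sharp bounds at the pole.

It is natural to ask whether convexity gives more, as it does over
\(\CC\). Neither of the usual methods applies. The linearized operator is
a Laplacian in only four or eight directions, so the Evans--Krylov theorem
is unavailable. There is also no supply of discs, since a smooth
submanifold of \(\HH^n\) whose tangent spaces are quaternionic lines is
flat. We show that convexity always gives H\"older continuous second
derivatives, and that in general it gives nothing further.

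\subsection{Classical solutions on convex domains}
Throughout, either \(\KK=\HH\) and \(n\ge2\), or \(\KK=\OO\) and \(n=2\).
Set
\begin{equation}
d:=\dim_\RR\KK\in\{4,8\},\qquad \Phi(x):=-|x|^{2-d}.
\end{equation}
We write \(H(u)\) for the Hessian over \(\KK\), and
\(\lambda_1\le\dots\le\lambda_n\) for its eigenvalues. A bounded domain
\(\Omega\subset\KK^n\) is \emph{strictly convex} if it has a smooth
defining function \(\rho\) with \(D^2\rho>0\) on a convex neighborhood of
\(\Om\). Its \emph{Green function} with pole \(a\in\Omega\) is the unique
viscosity solution \(G\in C(\Om\setminus\{a\})\) of
\begin{equation}\label{eq:green}
\lambda_1(H(G))=0\ \text{ in }\Omega\setminus\{a\},\qquad
G|_{\partial\Omega}=0,\qquad G(x)=\Phi(x-a)+O(1).
\end{equation}

\begin{theorem}\label{thm:main}
Let \(\Omega\subset\KK^n\) be strictly convex and let \(a\in\Omega\).
There is \(\alpha=\alpha(\Omega,a)>0\) such that
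\begin{equation}
G\in C^{2,\alpha}_{\mathrm{loc}}(\Om\setminus\{a\}).
\end{equation}
In particular, \(G\) is a classical solution of \(\det H(G)=0\).
The sublevel sets of \(G\) are convex. There is \(c>0\) such that, at each
\(x\in\Om\setminus\{a\}\) and with \(r=|x-a|\),
\begin{equation}\label{eq:mainbounds}
|DG|\ge cr^{1-d},\qquad
D^2G\ge cr^{-d}\ \text{ on }(DG)^\perp,\qquad
\lambda_2(H(G))\ge cr^{-d}.
\end{equation}
\end{theorem}

Our estimates are invariant under scaling at the pole. They therefore
carry the first-order asymptotics of \cite{MWZ} to second order.

\begin{corollary}\label{cor:pole}
Under the hypotheses of Theorem~\ref{thm:main}, there is \(\gamma>0\) such
that
\begin{equation}
D^2G(x)=D^2\Phi(x-a)+O(|x-a|^{\gamma-d})\qquad\text{as }x\to a.
\end{equation}
\end{corollary}

For points \(x,y\) with \(G(x)=G(y)\), the proof studies
\begin{equation}\label{eq:P}
P:=DG(x)\cdot(x-y),\qquad P^*:=DG(y)\cdot(y-x).
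\end{equation}
We couple the null lines of \(H(G)\) at \(x\) and \(y\) so that both
\(P\) and \(P^*\) behave like solutions of one linear equation. Only two
lines are involved at a time, and this is why the coupling survives the
loss of associativity. The maximum principle shows that \(P\) and \(P^*\)
are comparable to \(|x-y|^2\). From this comparison we build a
supersolution that vanishes to an order greater than two on the diagonal.
It controls \(P-P^*\), which is twice the error in the trapezoidal rule for the
derivative of \(G\) along the segment from \(y\) to \(x\). That error in
turn controls third differences.

The comparison of two points on a level set goes back to Gabriel
\cite{Gabriel}. Weinkove \cite{Weinkove}, building on Rosay and Rudin
\cite{RosayRudin}, proved a maximum principle for \(P+P^*\) when \(G\) is
harmonic and used it to study convexity. Here it is the difference
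\(P-P^*\) that gives regularity. The small gain in the exponent is modeled
on the reverse H\"older inequality for exponential martingales
\cite{Kazamaki}. Meyers' estimate plays a similar part in the
\(C^{2,\beta}\) regularity of homogenized Lagrangians \cite{AFK}.

\subsection{Optimality}
The exponent in Theorem~\ref{thm:main} has no positive lower bound.

\begin{theorem}\label{thm:sharp}
Let \(\KK=\HH\) or \(\OO\), and let \(0<\alpha<1\). There exist a strictly
convex domain \(\Omega\subset\KK^2\) with real analytic boundary and
distinct points \(a,x_0\in\Omega\) such that the Green function with pole
\(a\) is not \(C^{2,\alpha}\) in any neighborhood of \(x_0\).
\end{theorem}

We use domains that are symmetric about a line, and examine the part of
\(G\) that is quadratic in the normal variable. Lempert and Vivas
\cite{LV} and Hu \cite{Hu} studied this quadratic part along an infinite
strip to limit the regularity of geodesics of K\"ahler metrics. Our model
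starts from a complex solution of that kind. It has two normal modes,
which grow in opposite directions along the strip. Over \(\CC\), the growth
along a path is undone on the way back. Over \(\HH\) and \(\OO\), a small
perturbation produces a holonomy group containing \(SO_0(1,3)\), which
converts one mode into the other. The growth can then be repeated
indefinitely inside a bounded domain.

Section~\ref{sec:prelim} contains the linear algebra, and
Section~\ref{sec:C11} the \(C^{1,1}\) bounds. We prove the two-point
estimates in Section~\ref{sec:twopoint} and deduce
Theorem~\ref{thm:main} and Corollary~\ref{cor:pole} in
Section~\ref{sec:holder}. Sections~\ref{sec:model} and \ref{sec:sharp}
prove Theorem~\ref{thm:sharp}.

\section{Lines, frames and comparison}\label{sec:prelim}
\subsection{Lines and frames}
Our conventions are those of \cite{AleskerOct,AleskerGordon,MWZ}.
Let \(e_0=1,e_1,\dots,e_{d-1}\) be the standard basis of \(\KK\), and write
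\(x_a=\sum_px_{ap}e_p\). For a real function \(u\),
\begin{equation}
H(u)_{ab}:=\sum_{p,q}(e_p\bar e_q)\,u_{x_{ap}x_{bq}}.
\end{equation}
The \emph{lines} in \(\HH^n\) are the subspaces \(\xi\HH\) with
\(\xi\ne0\). The lines in \(\OO^2\) are \(0\times\OO\) and the subspaces
\(\{(q,\theta q):q\in\OO\}\). Equivalently, they are \(\OO\times0\) and the
subspaces \(\{(\theta q,q):q\in\OO\}\). The trace of \(D^2u\) on the line
through a unit vector \(\xi\) is \(\Real(\xi^*H(u)\xi)\). Hence
\begin{equation}\label{eq:lambda1}
\lambda_1(H(u))=\min_\ell\tr_\ell D^2u,
\end{equation}
where \(\ell\) ranges over all lines.

A \emph{frame} is a real linear map \(\sigma:\KK\to\KK^n\) that is either
zero or conformal onto a line. Set
\begin{equation}
\Delta_\sigma u:=\sum_{p=0}^{d-1}D^2u(\sigma e_p,\sigma e_p).
\end{equation}
Then \(H(u)\ge0\) if and only if \(\Delta_\sigma u\ge0\) for all frames.
When \(n=2\) and \(\sigma q=(q,\theta q)\), we write \(\Delta_\theta\) for
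\(\Delta_\sigma\). Since \(\ip{\theta e_p}{e_q}=\ip{\theta}{e_q\bar e_p}\),
\begin{equation}\label{eq:theta}
\Delta_\theta u=H(u)_{11}+2\ip{\theta}{H(u)_{21}}+|\theta|^2H(u)_{22}.
\end{equation}

Let \(\mathsf K\) be \(Sp(n)\) or \(\Spin(9)\), with Lie algebra
\(\mathfrak k\). This group permutes the lines and is transitive on the
unit sphere. Consequently, for unit vectors \(e,e'\) there are
\(U\in\mathsf K\) and \(X\in\RR I+\mathfrak k\) with
\begin{equation}\label{eq:transitive}
Ue=e',\quad |U-I|\le C|e-e'|,\qquad Xe=e',\quad |X|\le C.
\end{equation}

\subsection{Coupling two lines}
\begin{lemma}\label{lem:coupling}
Let \(\ell,\ell'\) be lines and let \(p,p'\in\KK^n\). There are frames
\(\sigma,\sigma'\), not both zero, with images in \(\ell,\ell'\), such that
\begin{equation}\label{eq:coupling}
\sigma^Tp=\sigma'^Tp'
\qquad\text{and}\qquad
s\sigma+t\sigma'\text{ is a frame for all }s,t\in\RR.
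\end{equation}
\end{lemma}
\begin{proof}
If \(p'\perp\ell'\), take \(\sigma=0\) and any frame \(\sigma'\) onto
\(\ell'\). Assume now that \(p'\not\perp\ell'\). We construct a frame
\(\sigma\) onto \(\ell\) and frames \(\sigma_b\), depending linearly on
\(b\in\KK\), such that \(\sigma_b\) is onto \(\ell'\) for \(b\ne0\) and
every \(s\sigma+t\sigma_b\) is a frame.

If \(\ell=\xi\HH\) and \(\ell'=\xi'\HH\), take \(\sigma q=\xi q\) and
\(\sigma_bq=\xi'bq\). In \(\OO^2\), a spin rotation reduces us to
\(\ell=\OO\times0\), and we take \(\sigma q=(q,0)\). If \(\ell'=\ell\), put
\(\sigma_bq=(bq,0)\). Otherwise \(\ell'=\{(\theta q,q)\}\), and we put
\(\sigma_bq=(\theta(bq),bq)\). For \(b\ne0\) and \(q'=bq\), alternativity
gives \(q=b^{-1}q'\). Thus
\begin{equation}
(s\sigma+t\sigma_b)q=\bigl((sb^{-1}+t\theta)q',\,tq'\bigr),
\end{equation}
which defines a frame.

Since \(p'\not\perp\ell'\), the linear map \(b\mapsto\sigma_b^Tp'\) from
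\(\KK\) to \(\KK\) is injective. It therefore takes the value
\(\sigma^Tp\).
\end{proof}

\subsection{Comparison}
An upper semicontinuous function is \emph{plurisubharmonic} if its upper
test functions satisfy \(\lambda_1(H)\ge0\). A continuous function is a
\emph{supersolution} if its lower test functions satisfy
\(\lambda_1(H)\le0\), and a \emph{solution} if it is also
plurisubharmonic. These classes are preserved by translations, dilations
and \(\mathsf K\), and locally uniform limits of solutions are solutions.
Plurisubharmonic functions are subharmonic and form a convex cone. From
\begin{equation}
D^2\Phi=(d-2)|x|^{-d}\bigl(I-d\,|x|^{-2}x\otimes x\bigr)
\end{equation}
and \eqref{eq:lambda1}, we see that \(\Phi\) is a solution away from \(0\).

We use two results of Harvey and Lawson. Problem \eqref{eq:green} has a
unique solution on each strictly convex domain \cite{HLsing}. On a bounded
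open set, a plurisubharmonic function \(v\) lies below a supersolution
\(u\) if it does so on the boundary \cite{HLdual}. This comparison principle remains
valid if \(u\) has a pole at \(0\), provided
\begin{equation}
u=\Phi+O(1),\qquad v\le\Phi+O(1).
\end{equation}
To see this, compare \(v+\varepsilon\Phi\) with \(u\) outside a small ball
and let \(\varepsilon\to0\).

\section{Bounds for the gradient and the full real Hessian}\label{sec:C11}
In Sections~\ref{sec:C11}--\ref{sec:holder}, the domain \(\Omega\) is
strictly convex and \(a=0\). Positive constants \(c,C\) depend only on
\(\Omega\) and the pole. For \(\OO^2\), the upper bounds below are
contained in \cite[Theorem~1.3]{MWZ}. We give a direct proof that also
covers \(\HH^n\). It uses the rotations and dilations of \cite{MWZ},
together with second differences as in \cite{BT}.

\begin{proposition}\label{prop:C11}
The Green function belongs to \(C^{1,1}_{\rm loc}(\Om\setminus\{0\})\), and
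\begin{equation}\label{eq:C11}
x\cdot DG\ge c|x|^{2-d},\qquad |DG|\le C|x|^{1-d},\qquad
|D^2G|\le C|x|^{-d}.
\end{equation}
\end{proposition}
\begin{proof}
In a collar of \(\partial\Omega\), let \(\delta\) be the distance to the
boundary, \(\pi\) the nearest point projection, and \(\nu\) the inward
normal.

\emph{First derivatives.}
Let \(\psi\in C_c^\infty(\Omega)\) equal one near \(0\). For large \(A\),
the function \(\psi\Phi+A\rho\) is plurisubharmonic, so it lies below
\(G\). Together with the Hopf lemma, this gives
\begin{equation}\label{eq:hopf}
c\delta\le-G\le C\delta\ \text{ in the collar},\qquad
c|x|^{2-d}\le1-G\le C|x|^{2-d}\ \text{ in }\Omega.
\end{equation}
For \(g=\lambda U\) with \(\lambda>0\) and \(U\in\mathsf K\), the function
\(G^g:=\lambda^{d-2}G\circ g\) is a solution with the same pole. If \(g\)
is near \(I\), then \eqref{eq:hopf} and comparison on
\(\Omega\cap g^{-1}\Omega\) give \(|G^g-G|\le C|g-I|\). By
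\eqref{eq:transitive}, \(G\) is locally Lipschitz and satisfies the second
bound in \eqref{eq:C11}. If \(g=\lambda I\) with \(\lambda<1\), then
\(G^g\le G-c(1-\lambda)\) on \(\partial\Omega\), and hence in \(\Omega\).
Thus \(x\cdot DG\ge c-(d-2)G\) almost everywhere, which is the first bound.

\emph{Tangential oscillation.}
For \(p\in\partial\Omega\) and small \(t>0\), set
\(f(p,t):=-G(p+t\nu(p))/t\). We claim that
\begin{equation}\label{eq:tangential}
|f(p,t)-f(p',t)|\le C_1|p-p'|.
\end{equation}
We may assume that \(\eta:=|p-p'|\) is small. Choose \(U\) by
\eqref{eq:transitive} with \(U\nu(p)=\nu(p')\), and set
\begin{equation}
\tilde\rho(x):=\frac{|D\rho(p)|}{|D\rho(p')|}\,\rho\bigl(p'+U(x-p)\bigr).
\end{equation}
The difference \(\tilde\rho-\rho\) has \(C^2\) norm at most \(C\eta\) and
vanishes with its gradient at \(p\). Hence
\(\tilde\rho\le C\eta|x-p|^2\) on \(\Om\). By uniform convexity,
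\begin{equation}
\tilde\rho\bigl(p+\lambda(x-p)\bigr)
\le\lambda\tilde\rho(x)-c\lambda(1-\lambda)|x-p|^2\le0\qquad(x\in\Om)
\end{equation}
when \(\lambda=1-C'\eta\) and \(C'\) is large. So
\(g(x):=p'+\lambda U(x-p)\) maps \(\Omega\) into itself. On a fixed small
sphere about the pole we have \(G\circ g\le(1-C\eta)G\), and the same
inequality holds on \(\partial\Omega\). By comparison it holds between
them. Evaluating at \(p+t\nu(p)\) and using the gradient bound, we get
\(f(p',t)\ge f(p,t)-C\eta\). This proves \eqref{eq:tangential}.

\emph{Normal oscillation.}
Fix \(p\) and \(t\). On \(\{0<\delta<t\}\), define
\begin{equation}
\varphi:=\bigl(|\pi(x)-p|^2+A^2t^2\bigr)^{1/2},\qquad
\chi:=C_1\varphi+C_2(t-\delta),\qquad
\Theta_\pm:=-\delta\,\bigl(f(p,t)\pm\chi\bigr).
\end{equation}
By \eqref{eq:tangential}, \(\Theta_+\le G\le\Theta_-\) on the boundary of
this set. We have \(|D\varphi|\le C\), \(\delta|D^2\varphi|\le C/A\), and
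\begin{equation}
\begin{aligned}
D^2\Theta_+={}&\bigl(f(p,t)+\chi-C_2\delta\bigr)(-D^2\delta)
+2C_2D\delta\otimes D\delta\\
&-C_1\bigl(D\delta\otimes D\varphi+D\varphi\otimes D\delta
+\delta D^2\varphi\bigr).
\end{aligned}
\end{equation}
The matrix \(-D^2\delta\) annihilates \(D\delta\) and is uniformly positive
on \((D\delta)^\perp\), while \(f\ge c\). Fix \(A\) and \(C_2\) large.
For all small \(t\) we then have \(D^2\Theta_+\ge0\) and
\(\Delta\Theta_-\le C-2C_2+CC_2t\le0\). It follows that
\(\Theta_+\le G\le\Theta_-\), so
\(|f(p,t')-f(p,t)|\le Ct\) for \(0<t'<t\). Therefore
\begin{equation}\label{eq:expansion}
G(x)=-f(\pi(x),0)\,\delta(x)+O(\delta(x)^2),
\qquad f(\cdot,0)\text{ Lipschitz}.
\end{equation}

\emph{Second derivatives.}
Let \(g_t=e^{tX}\), with \(X\) as in \eqref{eq:transitive}. By
\eqref{eq:expansion} and the smoothness of \(\delta\),
\begin{equation}
\tfrac12\bigl(G^{g_t}+G^{g_{-t}}\bigr)\le G+Ct^2
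\end{equation}
on the boundary of \(\Omega\cap g_t\Omega\cap g_{-t}\Omega\). Comparison
extends this inequality to the interior. Given \(x\) and a unit vector
\(\xi\), choose \(X\) with \(Xx=|x|\xi\) and put \(h=t|x|\xi\). Since
\(g_{\pm t}x=x\pm h+O(t^2|x|)\), the gradient bound gives
\begin{equation}
G(x+h)+G(x-h)-2G(x)\le C|x|^{-d}|h|^2.
\end{equation}
Thus \(D^2G\le C|x|^{-d}I\) in the sense of distributions. As
\(\Delta G\ge0\), the last bound in \eqref{eq:C11} follows.
\end{proof}

Set \(G_r(x):=r^{d-2}G(rx)\). By \eqref{eq:green} and \eqref{eq:C11},
\begin{equation}\label{eq:blowup}
|G_r-\Phi|\le Cr^{d-2},\qquad
G_r\longrightarrow\Phi\ \text{ in }C^1_{\rm loc}(\KK^n\setminus\{0\})
\text{ as }r\to0.
\end{equation}

\section{Two-point estimates on level sets}\label{sec:twopoint}
\subsection{A maximum principle}
Since \(DG\ne0\), the set
\begin{equation}
\cM:=\{(x,y)\in(\Omega\setminus\{0\})^2:G(x)=G(y),\ x\ne y\}
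\end{equation}
is a \(C^{1,1}\) hypersurface in \(\KK^n\times\KK^n\). In addition to the
functions in \eqref{eq:P}, we use
\begin{equation}
s:=1-G(x),\qquad E:=|x-y|^{2-d}.
\end{equation}

\begin{lemma}\label{lem:twopoint}
Let \(\Psi\) be a smooth function on an open subset of \(\RR^4\) containing
the image of \(\cM\) under \((s,P,P^*,E)\). Suppose that
\begin{equation}\label{eq:Psi}
D^2\Psi\ge0,\qquad \Psi_P\ge0,\qquad \Psi_{P^*}\le0,\qquad \Psi_E\le0.
\end{equation}
If the subset of \(\cM\) where \(\Psi(s,P,P^*,E)\ge0\) is compact, then
\(\Psi(s,P,P^*,E)\le0\) on \(\cM\).
\end{lemma}
\begin{proof}
Suppose not, and choose a compact neighborhood \(\cM'\subset\cM\) of that
subset. For small \(t>0\), put \(x_t:=x+t(x-y)\), \(y_t:=y+t(x-y)\), and
\begin{equation}
P_t:=\frac{G(x_t)-G(x)}t,\qquad P_t^*:=\frac{G(y)-G(y_t)}t.
\end{equation}
These functions are \(C^{1,1}\) near \(\cM'\), and they converge uniformly
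to \(P\) and \(P^*\). For small \(t,\varepsilon>0\), the restriction of
\begin{equation}
F:=\Psi(s,P_t,P_t^*,E)+\varepsilon(|x|^2+|y|^2)
\end{equation}
to \(\cM'\) therefore has an interior maximum.

The maps \(x,y:\cM\to\KK^n\) are submersions. So are \(x_t,y_t\) on
\(\cM'\) when \(t\) is small. Hence, at almost every point of \(\cM'\), the
gradient \(DG\) is differentiable at all four points \(x,y,x_t,y_t\), and
the equation holds at them pointwise. Choose lines \(\ell,\ell'\) with
\(\tr_\ell D^2G(x)=\tr_{\ell'}D^2G(y)=0\). Apply Lemma~\ref{lem:coupling}
with \(p=DG(x)\) and \(p'=DG(y)\), and set
\begin{equation}
v_j:=(\sigma e_j,\sigma'e_j),\qquad \cL f:=\sum_jD^2f(v_j,v_j).
\end{equation}
The first condition in \eqref{eq:coupling} says that each \(v_j\) is
tangent to \(\cM\). By the choice of the lines, \(\cL\) annihilates
\(G(x)\), \(G(y)\) and \(s\). The second condition gives
\begin{equation}
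\begin{gathered}
t\,\cL P_t=\Delta_{\sigma+t(\sigma-\sigma')}G(x_t)\ge0,\qquad
t\,\cL P_t^*=-\Delta_{\sigma'+t(\sigma-\sigma')}G(y_t)\le0,\\
\cL E=-\Delta_{\sigma-\sigma'}\Phi(x-y)\le0.
\end{gathered}
\end{equation}
By \eqref{eq:Psi} and the chain rule,
\(\cL F\ge2\varepsilon\sum_j|v_j|^2>0\).

Near the maximum point, write \(\cM\) as a graph in a coordinate direction
along which \(h:=G(x)-G(y)\) has nonzero derivative \(h_1\). Let
\(\tilde F\) be \(F\) in the graph coordinates, and let \(\tilde v_j\) be
the projection of \(v_j\). Implicit differentiation gives
\begin{equation}
\sum_jD^2\tilde F(\tilde v_j,\tilde v_j)
=\cL F-\frac{F_1}{h_1}\cL h=\cL F.
\end{equation}
Thus the largest eigenvalue of \(D^2\tilde F\) is at least \(2\varepsilon\)
almost everywhere. This contradicts Bony's maximum principle \cite{Bony}:
every neighborhood of a local maximum of a \(C^{1,1}\) function contains a
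set of positive measure on which its Hessian is at most \(\varepsilon I\).
\end{proof}

\subsection{Convexity of the level sets}
Let \(k:=2/(d-2)\). We measure the distance between \(x\) and \(y\),
relative to the size of their level set, by
\begin{equation}
R:=s^k|x-y|^2=(E/s)^{-k}.
\end{equation}
By \eqref{eq:hopf}, \(|x|\) and \(|y|\) are comparable to \(s^{-k/2}\).
Thus \(R\) is bounded, and \(sR\) is comparable to \(|x|^{-d}|x-y|^2\).
With \(r=s^{-k/2}\), the points \(x/r\) and \(y/r\) approach the unit
sphere as \(s\to\infty\). Hence \eqref{eq:blowup} gives, uniformly on \(\cM\),
\begin{equation}\label{eq:poleP}
\frac Ps=\frac{d-2}2R+o(1),\qquad \frac{P^*}s=\frac{d-2}2R+o(1)
\qquad(s\to\infty).
\end{equation}
The functions \(s,P,P^*,R\) extend continuously to the diagonal and to the
pairs in \(\partial\Omega\times\partial\Omega\), where \(s=1\).

\begin{proposition}\label{prop:convex}
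There are \(c_0,C_0>0\) such that
\begin{equation}\label{eq:convex}
c_0sR\le P^*\le C_0sR\qquad\text{on }\cM.
\end{equation}
\end{proposition}
\begin{proof}
On \(\cM\) we have
\begin{equation}\label{eq:taylor}
P^*=G(x)-G(y)-DG(y)\cdot(x-y).
\end{equation}
The upper bound follows from the Hessian bound in \eqref{eq:C11} if
\(|x-y|\le|y|/2\), and from the gradient bound otherwise.

Since \(\Omega\) is strictly convex and \(|DG|\ge c\), we can choose
\(0<c_0\le(d-2)/2\) so that the lower bound holds when \(s=1\).
For \(\varepsilon>0\), take
\begin{equation}
\Psi:=c_0sR-P^*-\varepsilon s=c_0s^{1+k}E^{-k}-P^*-\varepsilon s.
\end{equation}
This function satisfies \eqref{eq:Psi}. It is negative when \(s=1\), on the
diagonal, and, by \eqref{eq:poleP}, for large \(s\).
Apply Lemma~\ref{lem:twopoint} and let \(\varepsilon\to0\).
\end{proof}

By \eqref{eq:convex}, each level set lies on one side of each of its
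tangent hyperplanes. The sublevel sets are therefore convex. Letting
\(x\to y\) in \eqref{eq:taylor}, we also obtain
\begin{equation}\label{eq:tangentialHessian}
D^2G(y)\ge c|y|^{-d}\quad\text{on }DG(y)^\perp
\end{equation}
wherever \(DG\) is differentiable.

\subsection{A gain in the exponent}
\begin{proposition}\label{prop:gain}
There is \(0<\beta<1\) such that
\begin{equation}\label{eq:gain}
\bigl|\bigl(DG(x)+DG(y)\bigr)\cdot(x-y)\bigr|
\le C|x|^{-d-\beta}|x-y|^{2+\beta}\qquad\text{on }\cM.
\end{equation}
\end{proposition}
\begin{proof}
We first construct a barrier. On the region
\(\mathcal R:=\{(p,e):e>0,\ c_0\le pe^k\le C_0\}\), define
\begin{equation}
b(p,e):=\omega(p,e^{-k}),\qquad
\omega(p,R):=\bigl(p^2-\tfrac12c_0^2R^2\bigr)^{1/2}.
\end{equation}
The function \(\omega\) is concave, with \(\omega_p>0\), \(\omega_R<0\) and
\(\omega_{pp}<0\). For a vector \((\dot p,\dot e)\), put
\(v=(\dot p,-ke^{-k-1}\dot e)\). The second derivative of \(b\) in the
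direction \((\dot p,\dot e)\) is
\begin{equation}
D^2\omega(v,v)+k(k+1)e^{-k-2}\omega_R\,\dot e^2.
\end{equation}
This is negative unless \(\dot p=\dot e=0\). So \(D^2b\) is negative
definite on the compact segment \(\mathcal R\cap\{e=1\}\). The same is then
true of \(D^2(b^{1+\beta/2})\) for small \(\beta>0\). Since
\(b(\lambda p,\lambda^{-1/k}e)=\lambda b(p,e)\), it is true on a
neighborhood of \(\mathcal R\).

By \eqref{eq:convex}, the function
\begin{equation}
B(s,P^*,E):=s\,b(P^*/s,E/s)^{1+\beta/2}
\end{equation}
is defined near the image of \(\cM\). It is increasing in \(P^*\) and
\(E\). It also satisfies \(D^2B\le0\), because it is the homogeneous
extension of degree one of a locally concave function. On \(\cM\),
\begin{equation}\label{eq:Bsize}
csR^{1+\beta/2}\le B\le CsR^{1+\beta/2}.
\end{equation}

On \(\partial\Omega\) we have \(DG=mD\rho\) with \(m\) Lipschitz. For
\(x,y\in\partial\Omega\), the trapezoidal rule for the smooth function
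\(\rho\) gives
\begin{equation}
\begin{aligned}
P-P^*&=m(x)\bigl(D\rho(x)+D\rho(y)\bigr)\cdot(x-y)
+\bigl(m(y)-m(x)\bigr)D\rho(y)\cdot(x-y)\\
&=O(|x-y|^3).
\end{aligned}
\end{equation}
We can therefore fix \(A\) so that \(P-P^*\le AB\) when \(s=1\).
For \(\varepsilon>0\), the function
\begin{equation}
\Psi:=P-P^*-AB-\varepsilon s
\end{equation}
satisfies \eqref{eq:Psi}. It is negative when \(s=1\), on the diagonal,
and, by \eqref{eq:poleP}, for large \(s\). Lemma~\ref{lem:twopoint} and
\eqref{eq:Bsize} give \(P-P^*\le CsR^{1+\beta/2}\). Exchanging \(x\) and
\(y\) gives the opposite inequality, and \eqref{eq:gain} follows.
\end{proof}

\section{H\"older estimates for the second derivatives}\label{sec:holder}
We use the following characterization of H\"older spaces \cite{Triebel}.
Let \(j\ge1\) and \(0<\gamma<1\). If the differences of order \(j+1\) and
step \(h\) of a bounded continuous function on a ball are
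\(O(|h|^{j+\gamma})\), then the function is \(C^{j,\gamma}\) on smaller
balls, with a corresponding bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix \(x_0\in\Om\setminus\{0\}\) and put \(r=|x_0|\). We work with
\(v:=G_r\) near \(x_0/r\), where \eqref{eq:C11},
\eqref{eq:tangentialHessian} and \eqref{eq:gain} give bounds independent of
\(x_0\). In suitable orthonormal coordinates \((x',x_N)\), with \(N=nd\),
the level sets \(\{v=t\}\) are graphs
\begin{equation}
x_N=\phi(x',t),\qquad \|\phi\|_{C^{1,1}}\le C,\qquad \phi_t\ge c.
\end{equation}
Here \(x'\) ranges over a ball and \(t\) over a closed interval, both of
fixed size. Near the boundary, this interval ends at \(t=0\). We shrink the
ball finitely many times below, and write \(D'\) for derivatives in \(x'\).

\emph{Tangential derivatives.}
We have \(Dv=v_{x_N}(-D'\phi,1)\), where \(v_{x_N}\) is Lipschitz and bounded
below. For fixed \(t\), \eqref{eq:gain} therefore gives
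\begin{equation}
T(x',y'):=2\bigl(\phi(y')-\phi(x')\bigr)
-\bigl(D'\phi(x')+D'\phi(y')\bigr)\cdot(y'-x')=O(|x'-y'|^{2+\beta}).
\end{equation}
For \(y_j=x'+jh\), the gradient terms cancel in the identity
\begin{equation}
\begin{aligned}
&T(y_0,y_1)-T(y_1,y_2)+T(y_2,y_3)-\tfrac13T(y_0,y_3)\\
&\qquad=\tfrac43\bigl(\phi(y_3)-3\phi(y_2)+3\phi(y_1)-\phi(y_0)\bigr).
\end{aligned}
\end{equation}
Hence \(\phi(\cdot,t)\) is bounded in \(C^{2,\beta}\), uniformly in \(t\).
Since \(D'\phi\) is Lipschitz in \(t\), interpolation gives
\begin{equation}\label{eq:tangentialHolder}
|D'^2\phi(x',t)-D'^2\phi(x',t')|\le C|t-t'|^{\beta_1},
\qquad \beta_1:=\frac\beta{1+\beta}.
\end{equation}

\emph{Mixed derivatives.}
The function \(\phi_t\) differs by \(O(|\tau|)\) from
\((\phi(\cdot,t+\tau)-\phi(\cdot,t))/\tau\). By
\eqref{eq:tangentialHolder},
\begin{equation}
|\phi_t(x'+h,t)+\phi_t(x'-h,t)-2\phi_t(x',t)|
\le C|\tau|+C|h|^2|\tau|^{\beta_1-1}.
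\end{equation}
Take \(|\tau|=|h|^{2/(2-\beta_1)}\), with the sign chosen so that
\(t+\tau\) stays in the interval. The right side becomes
\(C|h|^{1+\beta_2}\) with \(\beta_2=\beta_1/(2-\beta_1)\). Thus
\(\phi_t(\cdot,t)\) is bounded in \(C^{1,\beta_2}\). As \(\phi_t\) is
Lipschitz in \(t\), interpolation shows that \(D'\phi_t\) is H\"older
continuous in all variables.

\emph{The double normal derivative.}
Differentiate \(x_N=\phi(x',v(x))\) twice. By the preceding steps,
\begin{equation}
D^2v=\mathcal N+\mu\,Dv\otimes Dv\quad\text{almost everywhere},
\end{equation}
where \(\mu=-\phi_{tt}/\phi_t\) is bounded and \(\mathcal N\) is bounded in
\(C^\alpha\) for some \(\alpha>0\) depending only on \(\beta\). Let
\(x,y\) be points where this formula and the equation hold. Choose a line
\(\ell\) with \(\tr_\ell D^2v(x)=0\), and let \(\Pi\) be the orthogonal
projection onto \(\ell\). By \eqref{eq:tangentialHessian},
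\(D^2v\ge cI-C\,Dv\otimes Dv\), so \(|\Pi Dv(x)|\ge c\). Moreover,
\begin{equation}
0\le\tr_\ell\bigl(D^2v(y)-D^2v(x)\bigr)
\le C|x-y|^\alpha+\bigl(\mu(y)-\mu(x)\bigr)|\Pi Dv(x)|^2.
\end{equation}
Thus \(\mu(x)-\mu(y)\le C|x-y|^\alpha\). By symmetry, \(\mu\) has a H\"older
continuous representative. We have proved that
\begin{equation}\label{eq:C2alpha}
\|G_r\|_{C^{2,\alpha}(r^{-1}\Om\,\cap\,\overline B_c(x_0/r))}\le C.
\end{equation}

The first two bounds in \eqref{eq:mainbounds} follow from \eqref{eq:C11}
and \eqref{eq:tangentialHessian}. The hyperplane \((DG)^\perp\) contains a
quaternionic subspace of dimension \(n-1\), or an octonionic line. The form
\(\Real(\xi^*H(G)\xi)\) is at least \(c|x|^{-d}|\xi|^2\) on this subspace.
The minimax principle gives the third bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pole}]
Interpolating between \eqref{eq:blowup} and \eqref{eq:C2alpha} gives
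\(|D^2(G_r-\Phi)|\le Cr^\gamma\) on the unit sphere, with
\(\gamma=(d-2)\alpha/(2+\alpha)\).
\end{proof}

\section{A model solution on a slab}\label{sec:model}
From now on \(n=2\), and we write \(x=(z,w)\), with real components
\(z_j,w_j\). Fix
\begin{equation}
2<\mu<\mu_1<\mu_2<\kappa<2+\alpha<3,\qquad
\Sigma:=\Bigl\{z\in\KK:\Bigl|z_0-\frac\pi4\Bigr|<\frac\pi{2\mu}\Bigr\}.
\end{equation}

\subsection{Quadratic solutions}
Let \(S=\diag(s_0,\dots,s_{d-1})\) depend only on \(z_0\), with
\(T:=\tr S>0\), and suppose that
\begin{equation}\label{eq:ode}
Ts_j''=2(s_j')^2\qquad(0\le j\le d-1).
\end{equation}
Set \(u(z,w):=\frac12\ip{Sw}{w}\) and \(N:=-S'/T\). Then
\(H(u)_{11}=\frac12\ip{S''w}{w}\), \(H(u)_{21}=S'w\) and \(H(u)_{22}=T\).
By \eqref{eq:theta},
\begin{equation}\label{eq:square}
\Delta_\theta u=T|\theta-Nw|^2\qquad(\theta\in\KK).
\end{equation}
So \(u\) is a solution. For \(\eta\ge0\), let \(S\) solve \eqref{eq:ode}
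with
\begin{equation}\label{eq:initial}
S(\pi/4)=\diag(1,1,\eta,\dots,\eta),\qquad
S'(\pi/4)=\diag(2,-2,\eta,\dots,\eta).
\end{equation}
For \(\eta=0\), the solution is \(\diag(\tan z_0,\cot z_0,0,\dots,0)\).
For small \(\eta>0\), it exists and is real analytic near
\(\overline\Sigma\). It is also positive definite there, since
\(s_j=\eta(1+z_0-\pi/4)+O(\eta^2)\) for \(j\ge2\).

The linearized equation at \(u\) is associated with the diffusion
\begin{equation}\label{eq:sde}
dz=dW,\qquad dw=(Nw)\,dW.
\end{equation}
Here \(W\) is a Brownian motion in \(\KK\), and the product is taken in
\(\KK\). The generator is \(\frac12\Delta_{Nw}\). We stop the process when
\(z\) leaves \(\Sigma\). Its law is equivariant under imaginary
translations of \(z\) and dilations of \(w\). We refer to \cite{IW} for the
basic facts about stochastic equations used below.

Entering a given open set before \(z\) leaves \(\Sigma\) is an open
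condition on paths. Its probability is therefore lower semicontinuous in
the initial point and in \(\eta\).

\subsection{Growth along loops}
Identify \(\RR+\RR e_1\) with \(\CC\). For \(z\in\Sigma\), each \(w\) has a
unique decomposition
\begin{equation}
w=b_+e^{-iz_0}+b_-e^{iz_0}+w^\perp,\qquad b_\pm\in\RR,\quad w^\perp\perp\CC.
\end{equation}
Let \(Z\subset\Sigma\) be the closed ball of radius \(1/4\) about
\(\pi/4\). For \(A>0\), define
\begin{equation}
\cC_\pm:=\{(z,w):z\in Z,\ w\ne0,\ |b_\mp|\le|b_\pm|,\
|w^\perp|\le A|b_\pm|\}.
\end{equation}

\begin{proposition}\label{prop:loop}
There are \(A>0\), a small \(\eta>0\), and \(M>1\) with the following
property. Started at any point of \(\cC_+\cap\{|b_+|=1\}\), the process
\eqref{eq:sde} enters
\begin{equation}
\mathcal O:=\operatorname{int}\cC_+\cap\{|b_+|>M\}
\end{equation}
with probability greater than \(2M^{-\kappa}\).
\end{proposition}
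\begin{proof}
\emph{Travel along the slab.}
Let \(p(z)\) be the probability that Brownian motion from \(z\) reaches the
ball of radius \(1/8\) about \(\pi/4\) before leaving \(\Sigma\). Write
\(z'\) for the imaginary part of \(z\). The function
\(e^{-\mu_1|z'|}\cos\mu(z_0-\pi/4)\) is subharmonic for large \(|z'|\),
and it vanishes on \(\partial\Sigma\) and at infinity. By the Hopf lemma
and the maximum principle, \(p\) is at least a positive multiple of this
function for large \(|z'|\). Fix \(L\) so large that
\begin{equation}\label{eq:L}
p(z\mp Le_1)>2e^{-\mu_2L}\quad(z\in Z),\qquad
\mu_2L<\kappa(L-1),\qquad L>2.
\end{equation}

\emph{Growth of one mode.}
First take \(\eta=0\). Then \(Nw=-w_0\tan z_0+iw_1\cot z_0\in\CC\).
With \(\zeta=z_0+iz_1\), both functions \(f(\zeta)=e^{\pm i\zeta}\) satisfy
\(f'=Nf\). The complex component of \(w\) solves a closed equation driven by
\(\zeta\). By It\^o's formula and uniqueness, it is a fixed real
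combination of these two holomorphic functions. Thus
\begin{equation}\label{eq:modes}
b_+e^{-z_1}\ \text{ and }\ b_-e^{z_1}\ \text{ are constant in time},
\qquad dw^\perp=(Nw)\,dW^\perp.
\end{equation}
Suppose that initially \(z\in Z\) and \(|b_\pm|\le1\). Then
\(|Nw|\le Ce^{|W_1|}\), and the process stops before \(|W_0|\) reaches
\(\pi\). We can therefore choose \(A\), independently of the initial point,
so that \(w^\perp\) moves by more than \(A\) with probability less than
\(e^{-\mu_2L}\). By \eqref{eq:L} and \eqref{eq:modes}, the following holds.
\begin{quote}
\((*)\) Started in \(\cC_\pm\cap\{|b_\pm|=1\}\), the process enters
\[
\bigl(\operatorname{int}\cC_\pm\pm(Le_1,0)\bigr)\cap\{|b_\pm|>e^{L-1}\}
\]
with probability greater than \(e^{-\mu_2L}\).
\end{quote}
The sets of initial points are compact. By lower semicontinuity, \((*)\)
remains true for small \(\eta>0\). Fix such an \(\eta\).

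\emph{Exchange of the modes.}
Consider the control system
\begin{equation}\label{eq:control}
\dot z=v,\qquad \dot w=(Nw)v,\qquad z\in\Sigma.
\end{equation}
We claim that every point with \(w\ne0\) can be steered into
\(\operatorname{int}\cC_+\), and also into \(\operatorname{int}\cC_-\).
First move \(z\) to \(\pi/4\). The equation for \(w\) is linear, so \(w\)
remains nonzero. Choose a unit \(j\perp\CC\) such that \(w\) lies in the
quaternion subalgebra \(\HH':=\CC\oplus\CC j\).

Now restrict \(v\) to \(\operatorname{Im}\HH'\). Then \(z_0\) stays equal
to \(\pi/4\), and \(N\) is given by \eqref{eq:initial}. The maps
\(X_v:w\mapsto(Nw)v\) preserve \(\HH'\) and satisfy \(\ip{Nw}{X_vw}=0\).
They therefore belong to the Lie algebra
\(\mathfrak{so}(1,3)\cong\mathfrak{sl}_2(\CC)\) of the Lorentz form
\(\ip{Nw}{w}\) on \(\HH'\).

The map \(X_{e_1}\) is the sum of a nonzero infinitesimal boost of \(\CC\)
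and a nonzero infinitesimal rotation of \(\CC j\). The elements of
\(\mathfrak{so}(1,3)\) that exchange these two planes form the sum
\(\mathfrak n_+\oplus\mathfrak n_-\) of the two root spaces. On
\(\mathfrak n_\pm\), the operator \(\operatorname{ad}X_{e_1}\) has the
eigenvalues \((\pm2+i\eta)/T\) and \((\pm2-i\eta)/T\). So
\(\mathfrak n_+\) and \(\mathfrak n_-\) are irreducible and inequivalent
under this operator. The map \(X_j\) lies in their sum. It is invertible,
hence not nilpotent, so both of its components are nonzero. It follows that
the Lie algebra generated by the \(X_v\) contains \(\mathfrak n_+\) and
\(\mathfrak n_-\), and thus equals \(\mathfrak{so}(1,3)\).

This algebra is its own commutator. Hence the pairs \((v,X_v)\) generate
\(\RR^3\oplus\mathfrak{so}(1,3)\), and products of their exponentials fill
\(\RR^3\times SO_0(1,3)\). Every element of \(SO_0(1,3)\) is therefore
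realized by a closed polygonal path in \(z\). Large boosts bring \(\RR w\)
arbitrarily close to any given null line. The vectors \(1\mp i\) are null,
and \((\pi/4,1\mp i)\in\operatorname{int}\cC_\pm\). This proves the claim.

By the support theorem of Stroock and Varadhan \cite{SV}, the support of
the law of \eqref{eq:sde} is the closure of the set of solutions of
\eqref{eq:control} with the Stratonovich drift added. That drift is
negligible if the controlled path is run quickly. Thus both open cones are
reached with positive probability. Compactness and lower semicontinuity
give \(c_1>0\) with the following property.
\begin{quote}
\((**)\) Started in \(\cC_\pm\cap\{|b_\pm|=1\}\), the process enters
\(\operatorname{int}\cC_\mp\cap\{|b_\mp|>c_1\}\) with probability greater
than \(c_1\).
\end{quote}

\emph{Closing the loop.}
Apply \((*)\) \(m\) times with the upper sign, then \((**)\), then \((*)\)
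\(m\) times with the lower sign, and then \((**)\) again. By the strong
Markov property, the process enters \(\mathcal O\), with
\(M=c_1^2e^{2m(L-1)}\), with probability at least \(c_1^2e^{-2m\mu_2L}\).
By \eqref{eq:L}, this exceeds \(2M^{-\kappa}\) when \(m\) is large.
\end{proof}

The event in Proposition~\ref{prop:loop} is an increasing union of open
events with uniform margins. By compactness of the initial set, there are a
compact set \(\cK\subset\Sigma\times\KK\) and numbers \(t_0,r_0>0\) such
that the following event also has probability greater than
\(2M^{-\kappa}\), for each of these initial points:
\begin{equation}\label{eq:margin}
\text{for some }t\le t_0,\quad B_{r_0}(x(t))\subset\mathcal O
\quad\text{and}\quad B_{r_0}(x(t'))\subset\cK\ \text{ for all }t'\le t.
\end{equation}
Here \(x(t)=(z(t),w(t))\) denotes the process.

\section{Green functions with a small H\"older exponent}\label{sec:sharp}
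\subsection{Two nested domains}
We keep the model \(u\) and the set \(\cK\) from Section~\ref{sec:model}.
Choose an ellipsoid \(U=\{\rho_0<0\}\Subset\Sigma\), with \(\rho_0\)
quadratic, that contains the projection of \(\cK\). Choose \(z_*\in U\)
outside this projection. Let \(g\) be the Green function of the Laplacian on
\(U\), normalized by \(g=-|z-z_*|^{2-d}+O(1)\). Let \(m\) be the harmonic
extension of \(|D\rho_0|/|Dg|\) from \(\partial U\). It is positive and real
analytic near \(\overline U\). Define
\begin{equation}
D_K:=\{(z,w):z\in U,\ \rho_0(z)+m(z)u(z,w)+K|w|^4<0\}.
\end{equation}
The Hessian of \(\rho_0+mu\) is positive definite near
\(\overline U\times\{0\}\), and \(|w|^4\le C/K\) on \(D_K\). Fix \(K\) so
large that \(D_K\) and \(D_{2K}\) are strictly convex. Their boundaries are
real analytic.

For \(\Lambda\ge1\), let \(\Omega\) and \(\Omega'\) be the images of \(D_K\)
and \(D_{2K}\) under \((z,w)\mapsto(z,w/\Lambda)\). Let \(G\) and \(G'\) be
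their Green functions with pole \((z_*,0)\), and set
\begin{equation}
F(z,w):=G(z,w/\Lambda),\qquad F'(z,w):=G'(z,w/\Lambda),\qquad V:=F'-F.
\end{equation}
Dilations of \(w\) take frames to frames, so \(F\) and \(F'\) are
solutions. By Theorem~\ref{thm:main}, they are \(C^2\) up to the boundary
away from the pole.

Every point of \(\partial\Omega'\) with \(w\ne0\) lies in \(\Omega\), where
\(G<0\). Given \(\varepsilon>0\), we therefore have
\(G+\varepsilon'(|w|-\varepsilon)\le0\) on \(\partial\Omega'\) for some
\(\varepsilon'>0\). This function is plurisubharmonic, so it lies below
\(G'\). Hence
\begin{equation}\label{eq:Vpositive}
V>0\quad\text{on }D_{2K}\cap\{w\ne0\}.
\end{equation}

\subsection{The quadratic part along the axis}
The projection of a frame to the \(z\) variable is conformal or zero. Thus
\(g(z)\) is plurisubharmonic, and \(\Delta_\sigma g=0\) for all frames where
\(z\ne z_*\). Comparison gives \(g(z)\le G(z,w)\). Since \(G(\cdot,0)\) is
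subharmonic, we also have \(G(z,0)\le g(z)\). Consequently,
\begin{equation}\label{eq:quadratic}
F_\varepsilon(z,w):=\frac{F(z,\varepsilon w)-g(z)}{\varepsilon^2}
\longrightarrow u_Q(z,w):=\tfrac12\ip{Q(z)w}{w},
\qquad Q(z):=D_w^2F(z,0),
\end{equation}
locally uniformly on \((U\setminus\{z_*\})\times\KK\) as
\(\varepsilon\to0\). Each \(F_\varepsilon\) is a solution, and so is
\(u_Q\).

By Theorem~\ref{thm:main}, \(Q\) is continuous and positive definite on
\(\overline U\setminus\{z_*\}\). At a boundary point, the tangential
Hessians of \(F\) and of the defining function are proportional, with the
same ratio as their gradients. The choice of \(m\) and
Corollary~\ref{cor:pole} therefore give
\begin{equation}\label{eq:Qdata}
Q=S\ \text{ on }\partial U,\qquad
Q=(d-2)\Lambda^{-2}|z-z_*|^{-d}\bigl(I+o(1)\bigr)\ \text{ as }z\to z_*.
\end{equation}
The same statements hold for \(F'_\varepsilon\) and \(Q'\), defined from
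\(F'\).

\begin{lemma}\label{lem:Q}
We have \(Q=Q'\). As \(\Lambda\to\infty\), \(Q\to S\) locally uniformly on
\(U\setminus\{z_*\}\).
\end{lemma}
\begin{proof}
Put \(\gamma=d/(d-2)\). For a positive function \(h(z)\), the Hessian of
\(h^\gamma|w|^2\) has diagonal entries \(|w|^2\Delta h^\gamma\) and
\(2dh^\gamma\). Its off-diagonal entry has norm \(2|w||Dh^\gamma|\). Hence
\begin{equation}\label{eq:isotropic}
\det H(h^\gamma|w|^2)=2d\gamma h^{2\gamma-1}|w|^2\Delta h.
\end{equation}

We first prove a comparison principle. Let \(Q_1,Q_2\) be continuous and
positive definite on the closure of a bounded open set \(U_0\). Suppose
that \(u_{Q_1}\) is plurisubharmonic and \(u_{Q_2}\) is a supersolution on
\(U_0\times\KK\). We claim that \(Q_1\le Q_2\) in \(U_0\) if this holds on
\(\partial U_0\). By \eqref{eq:isotropic}, the function
\(\psi:=(1+|z|^2)^\gamma|w|^2\) has \(H(\psi)>0\) where \(w\ne0\). Let
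\(\lambda\) be the maximum of \((u_{Q_1}+\varepsilon\psi)/u_{Q_2}\) on
\(\overline U_0\times\{|w|=1\}\). Suppose that it is attained at a point
\(x_1\) over \(U_0\). For small \(\varepsilon'>0\), the function
\(u_{Q_1}+\varepsilon\psi-\varepsilon'|x-x_1|^2\) is plurisubharmonic near
\(x_1\). By homogeneity in \(w\), it touches \(\lambda u_{Q_2}\) strictly
from below at \(x_1\). This contradicts comparison on a small ball. So the
maximum is attained over \(\partial U_0\), and \(\varepsilon\to0\) proves
the claim.

We apply the claim outside small balls about \(z_*\), using
\eqref{eq:Qdata}. It gives \(Q\le(1+\varepsilon)Q'\) and
\(Q'\le(1+\varepsilon)Q\) for every \(\varepsilon>0\). Thus \(Q=Q'\).
Together with \eqref{eq:isotropic}, it also gives
\begin{equation}
S\le Q\le C\bigl(1+\Lambda^{-2/\gamma}|z-z_*|^{2-d}\bigr)^\gamma I,
\end{equation}
where \(C\) is independent of \(\Lambda\). In particular, \(Q\le C_2S\) for
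\(|z-z_*|\ge r_\Lambda:=\Lambda^{-2/d}\), with \(C_2\) independent of
\(\Lambda\).

Let \(R_0\) exceed the diameter of \(U\), and define
\begin{equation}
k(r):=\int_r^{R_0}t^{1-d}e^{C_3t}\,dt,\qquad r=|z-z_*|.
\end{equation}
Then \(\Delta k=-C_3|Dk|\). The first derivatives of \(u\) along the frame
\(q\mapsto(q,(Nw)q)\) are bounded by \(Cu\). Thus, for large \(C_3\),
\eqref{eq:square} gives
\begin{equation}
\Delta_{Nw}\bigl((1+\varepsilon k)u\bigr)
\le\varepsilon u\,(\Delta k+C|Dk|)\le0.
\end{equation}
So \((1+\varepsilon k)u\) is a supersolution. Taking
\(\varepsilon=C_2/k(r_\Lambda)\), we obtain \(Q\le(1+\varepsilon k)S\) for
\(r\ge r_\Lambda\). Since \(k(r_\Lambda)\to\infty\), the lemma follows.
\end{proof}

\subsection{The order of contact}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let \(\delta_0>0\) be a small number, to be fixed in terms of the model
alone. By Lemma~\ref{lem:Q} and \eqref{eq:quadratic}, we can fix
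\(\Lambda\), and then \(\varepsilon_0>0\), so that
\begin{equation}\label{eq:close}
|F'_\varepsilon-u|\le\delta_0,\qquad H(F'_\varepsilon)_{22}>0
\qquad\text{on }\cK\quad(0<\varepsilon\le\varepsilon_0).
\end{equation}
For such \(\varepsilon\), put
\(\theta:=-H(F'_\varepsilon)_{21}/H(F'_\varepsilon)_{22}\). This function
is continuous on \(\cK\). By \eqref{eq:theta} and the equation,
\begin{equation}\label{eq:linearized}
\Delta_\theta F'_\varepsilon=0,\qquad
\Delta_\theta(F'_\varepsilon-F_\varepsilon)\le0.
\end{equation}

Extend \(\theta\) to a bounded continuous function. By Skorokhod's existence
theorem \cite{IW}, the system \(dz=dW\), \(dw=\theta\,dW\) has a weak
solution starting at any given point of \(\cC_+\cap\{|b_+|=1\}\). Let
\(\tau\) be the minimum of \(t_0\) and the exit time from the interior of
\(\cK\). Apply It\^o's formula to \(u-F'_\varepsilon\). From
\eqref{eq:square}, \eqref{eq:close} and \eqref{eq:linearized}, we obtain
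\begin{equation}
\EE\int_0^\tau T|\theta-Nw|^2\,dt\le4\delta_0.
\end{equation}
Let \((z,\tilde w)\) solve \eqref{eq:sde} with the same Brownian motion and
the same initial point. The inequalities of Doob and Gronwall give
\begin{equation}
\EE\sup_{t\le\tau}|w-\tilde w|^2\le C\delta_0,
\end{equation}
where \(C\) depends only on the model and on \(t_0\). Fix \(\delta_0\) so
that \(C\delta_0/r_0^2\le M^{-\kappa}\). By \eqref{eq:margin} and
Chebyshev's inequality, \((z,w)\) enters \(\mathcal O\) by time \(\tau\)
with probability at least \(M^{-\kappa}\).

By \eqref{eq:linearized}, \(F'_\varepsilon-F_\varepsilon\) is a nonnegative
supermartingale along this process up to time \(\tau\). Stop it on entering
\(\mathcal O\), undo the dilation of \(w\), and put
\(M':=\max_{\cK}|b_+|\). For every \(x\in\cC_+\) with
\(|b_+(x)|=\varepsilon\le\varepsilon_0\), we get
\begin{equation}\label{eq:iteration}
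\frac{V(x)}{|b_+(x)|^\kappa}\ge
\min\Bigl\{\frac{V(y)}{|b_+(y)|^\kappa}:
y\in\cC_+,\ M\varepsilon\le|b_+(y)|\le M'\varepsilon\Bigr\}.
\end{equation}
Here we decrease \(\varepsilon_0\), if necessary, so that
\(\cC_+\cap\{|b_+|\le M'\varepsilon_0\}\subset D_{2K}\).
By \eqref{eq:Vpositive}, \(V/|b_+|^\kappa\) has a positive minimum on the
compact set \(\cC_+\cap\{\varepsilon_0\le|b_+|\le M'\varepsilon_0\}\).
Since \(M>1\), iteration of \eqref{eq:iteration} yields
\begin{equation}\label{eq:lower}
V(z,w)\ge c|w|^\kappa\qquad\text{on }\cC_+\cap\{|b_+|\le\varepsilon_0\}.
\end{equation}

On the other hand, \eqref{eq:quadratic} and Lemma~\ref{lem:Q} show that
\(V\), \(D_wV\) and \(D_w^2V\) vanish at \(x_0:=(\pi/4,0)\). If both \(G\)
and \(G'\) were \(C^{2,\alpha}\) near \(x_0\), we would have
\(V(\pi/4,w)=O(|w|^{2+\alpha})\). This contradicts \eqref{eq:lower}, because
\(\kappa<2+\alpha\). At least one of \(\Omega\) and \(\Omega'\) therefore has
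the required property.
\end{proof}

\end{document}
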